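\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\sq}[1]{[\![#1]\!]}
\DeclareMathOperator{\re}{Re}
\title{Linear Parabolic Equations with\\ Arbitrary Normal Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
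\maketitle

\begin{abstract}
We study second order parabolic boundary value problems which degenerate at a part of the boundary in the normal direction only. No smoothness, growth, or doubling condition is imposed on the degeneration, and the coefficients may be measurable in the normal variable. We show that maximal $L_p$ regularity, with control of all weighted second derivatives, always holds for $p\le2$, and we give a necessary and sufficient condition for $p>2$. Monotone degenerations are admissible for all $p$ and all Muckenhoupt weights, whereas smooth oscillating ones produce every critical exponent. This extends Amann's theorem on strong boundary degeneration.
\end{abstract}

\section{Introduction}\label{sec-I}
This paper deals with linear parabolic equations whose diffusion degenerates in the normal direction as the boundary is approached. Amann~\cite{Am20} proved maximal regularity for a class of such equations which become uniformly parabolic on a half-cylinder after a change of variables. We admit an arbitrary degeneration and determine exactly when his conclusion remains true.

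Let $\Omega\subset\R^m$, $m\ge2$, be a bounded smooth domain. Its boundary is the disjoint union of open and closed subsets $\Ga\ne\emptyset$, $\Ga_0$, and $\Ga_1$. Put $M:=\overline\Omega\setminus\Ga$. We identify a normal collar $S\subset\Omega$ of $\Ga$ with $(0,\ve]\times\Ga$, write $y$ for the distance to $\Ga$, and set
\[
U:=M\setminus\bigl((0,\ve/2)\times\Ga\bigr),\qquad J:=[0,T],\qquad 1<p<\infty .
\]

A \emph{profile} is a pair of measurable functions $R,w\colon(0,\ve]\to(0,\infty)$ which are locally bounded, together with their reciprocals, and smooth on $[\ve/2,\ve]$. Nothing is assumed about their behavior as $y\to0$. We set
\[
D:=R\,\pl_y,\qquad L:=-w^{-1}\pl_y(wR^2\pl_y).
\]
If $\int_0^\ve w\,dy=\infty$, no condition is imposed at $y=0$. Otherwise we fix, as part of the profile, one of the boundary conditions
\[
\mathrm{(N)}\quad\lim_{y\to0}wR^2\pl_yu=0,\qquad\qquad
\mathrm{(D)}\quad\lim_{y\to0}u=0,
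\]
where (D) is allowed only if $1/(wR^2)$ is integrable.

We consider the problem
\[
\pl_tu+\cA u=f\ \text{ on }M\times J,\qquad
\cB u=0\ \text{ on }(\Ga_0\cup\Ga_1)\times J,\qquad u(0)=u_0 .
\]
Here $\cB u=u$ on $\Ga_0$ and $\cB u=b\cdot\nabla u+b_0u$ on $\Ga_1$, with real, time-independent $C^1$ coefficients and $b$ nowhere tangential. A second order operator $\cA=\cA(t)$ with real coefficients is \emph{admissible} if the following holds.
\begin{itemize}
\item[(A1)] On $U\times J$ its coefficients are bounded and measurable, and its principal part is continuous and strongly elliptic.
\item[(A2)] There is a finite atlas of $\Ga$, each chart $z=(z_2,\dots,z_m)$ of which extends to a neighborhood of the closure of its domain, such that on $S\times J$
\[
\cA=a^{11}L-2a^{1\alpha}D\pl_\alpha-a^{\alpha\beta}\pl_\alpha\pl_\beta+a^1D+a^\alpha\pl_\alpha+a^0 .
\]
Greek indices are summed from $2$ to $m$. The coefficients are bounded and measurable, and $[a^{ij}]$ is symmetric and uniformly positive definite.
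\item[(A3)] The $a^{ij}$ are uniformly continuous in $z$, uniformly in $(t,y)$, and $a^{11}$ is uniformly continuous in $(t,z)$, uniformly in $y$.
\end{itemize}
We call $\cA$ \emph{split} if, in addition, $a^{1\alpha}=a^1=0$. An example is obtained by extending $L-\Delta_\Ga$ from $S$ to an elliptic operator on $M$.

It is convenient to use the variable $x:=-\int_y^\ve w$ in place of $y$. It ranges over $X:=(x_0,0)$, where $-\infty\le x_0<0$. With $\rho:=wR$,
\[
dx=w\,dy,\qquad D=\rho\,\pl_x,\qquad L=-\pl_x(\rho^2\pl_x).
\]
Let $\omega=\omega(x)$ belong to the Muckenhoupt class $A_p(\R)$ and be bounded above and away from zero for $\ve/2\le y\le\ve$. The basic case is $\omega=1$. We give $S$ the measure $\omega w\,dy\,d\mathrm{vol}_\Ga$ and $U$ Lebesgue measure, and introduce three Banach spaces with their natural norms:
\begin{itemize}
\item $E_0$ consists of all $u$ on $M$ which belong to $L_p(S)$ and $L_p(U)$.
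\item $\wt E_1$ consists of all $u\in E_0$ with $u\in W_p^2(U)$, $\cB u=0$, and $Lu,\nabla_\Ga u,\nabla_\Ga^2u\in L_p(S)$. Here we require that, on almost every normal segment, $u$ and $wR^2\pl_yu$ are locally absolutely continuous and the condition at $y=0$ holds.
\item $E_1$ consists of all $u\in\wt E_1$ with $Du,\nabla_\Ga Du\in L_p(S)$.
\end{itemize}
Given $E\in\{E_1,\wt E_1\}$, we say that $\cA$ has \emph{maximal regularity with domain} $E$ if $u\mapsto(\pl_tu+\cA u,\,u(0))$ is an isomorphism
\[
L_p(J,E)\cap W_p^1(J,E_0)\to L_p(J,E_0)\times(E_0,E)_{1-1/p,p}.
\]

Our criterion involves only the ordinary differential operator $L$. Let $G_\la$ be the inverse of $\la^2+L$ on $X$, with the given condition at $x_0$ and the Neumann condition at $0$. Set $K_\la:=\la DG_\la$ and
\[
\cN g(x):=\sup_{\la\ge1}\ \sup_{I\ni x}\ \frac1{|I|}\int_{X\setminus I}|K_\la1_I|^2\,|g|,
\]
where $I$ runs through the relatively compact open subintervals of $X$. The function $K_\la1_I$ is given explicitly by \eqref{N.K} below.

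\begin{theorem}\label{thm-1}
Let $(R,w)$ be any profile and $\omega=1$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] Every admissible $\cA$ has maximal regularity with domain $E_1$.
\item[\rm(ii)] Some split $\cA$ has maximal regularity with domain $E_1$.
\item[\rm(iii)] Either $p\le2$, or $p>2$ and $\cN$ is bounded on $L_{p/(p-2)}(X)$.
\end{itemize}
\end{theorem}

Up to its endpoint, the range of $p$ can be read off from a scalar inequality. Let $p^*\in[2,\infty]$ be the supremum of all $q\in[2,\infty)$ for which the Landau--Kolmogorov inequality
\begin{equation}\label{I.LK}
\|Du\|_q^2\le c\,\|u\|_q\bigl(\|u\|_q+\|Lu\|_q\bigr)
\end{equation}
holds on the domain of $L$ in $L_q(X)$. There is also a sufficient condition in terms of $\rho$ alone. Put $V:=\rho^{-2}$ on $X$ and $V:=\infty$ outside $X$, except that $V:=0$ to the left of $X$ if (D) is imposed. For $2<q\le\infty$ consider the weak reverse H\"older inequality
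\begin{equation}\tag{RH$_q$}
|I|^{-1/q}\,\|V^{1/2}\|_{L_q(I\cap X)}\le c\Bigl(\frac1{|I|}\int_{2I}V\Bigr)^{1/2},
\end{equation}
required for all bounded intervals $I$ with center in $X$. Here $2I$ is the concentric double of $I$.

\begin{theorem}\label{thm-2}
The assertions of Theorem~\ref{thm-1} are true if $p<p^*$ and false if $p>p^*$. Condition {\rm(RH$_q$)} implies $p^*\ge q$.
\end{theorem}

\begin{theorem}\label{thm-3}
Let $p\in(1,\infty)$ and $\omega\in A_p$ be arbitrary.
\begin{itemize}
\item[\rm(i)] If {\rm(RH$_\infty$)} holds, then every admissible $\cA$ has maximal regularity with domain $E_1$. This applies whenever $wR$ is comparable to a monotone function and {\rm(D)} is not imposed.
\item[\rm(ii)] For every profile, every split $\cA$ has maximal regularity with domain $\wt E_1$.
\end{itemize}
\end{theorem}

These theorems are proved in Section~\ref{sec-L}.

\begin{remarks}
(a) Theorem~1.3 of \cite{Am20} concerns smooth $R$ with $\int_0^\ve dy/R=\infty$, the weights $w=1/R$ and $\omega=1$, and time-independent, uniformly continuous $a^{ij}$. In that case $L=-(R\pl_y)^2$, $\rho=1$, and $E_1$ is the space $W^2_{p,\cB}(M;R)$ used there. Thus it is contained in Theorem~\ref{thm-3}(i). (For $m=1$ our sufficiency proofs apply with the tangential terms omitted.)

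(b) The choice $w=1$ gives $L=-\pl_yR^2\pl_y$ in the unweighted space $L_p(\Omega)$, and $w=R^{-2}$ gives $L=-R^2\pl_y^2$. In both cases every $R$ is allowed if $p\le2$. If (D) is not imposed, every monotone $R$ is allowed for all $p$, however fast or slowly it vanishes.

(c) Some restriction on $a^{11}$ is needed. Measurability in $(t,y)$ is insufficient even without degeneration; see~\cite{DL}.

(d) Our proofs use positivity and do not cover systems. For general $\omega$ we obtain a necessary and sufficient condition as well (Theorem~\ref{thm-L}), but it is less explicit than the one in Theorem~\ref{thm-1}.
\end{remarks}

One might hope that no condition is needed for $p>2$ either. This is false, even for smooth strong degenerations.

\begin{example}\label{exa}
Let $0<\theta\le1/2$, impose (N), and set
\[
w=1,\qquad R(y)=y\,\bigl(y^2+\sin^2\log y\bigr)^{\theta/2}.
\]
Then $R$ is smooth and $\int_0^\ve dy/R=\infty$. The assertions of Theorem~\ref{thm-1} hold iff $p\le2$ or $p<1/\theta$. This is shown in Section~\ref{sec-E}.
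\end{example}

Most work subsequent to \cite{Am20} concerns power degenerations in a half-space. Metafune, Negro, and Spina \cite{MNS1,MNS2} and Negro~\cite{Ne} treat operators with constant coefficients multiplied by powers of $y$, in spaces with power weights. They allow mixed derivatives and also tangential degeneration. Dong and Phan study rough coefficients in the presence of a singular drift of order $1/y$ \cite{DP1} and, for divergence form equations, of an $A_2$ weight in $y$ \cite{DP2}. The closest recent result is due to Kim and Ryu~\cite{KR}. It concerns elliptic equations with $R(y)=y$, power and Muckenhoupt weights, and partially BMO coefficients. Their tangential regularity assumption is weaker than (A3). We know of no earlier result which admits arbitrary profiles or characterizes the admissible ones.

The combination of a tangential Fourier transform, domination, and operator-valued multipliers follows the strategy of Metafune, Negro, and Spina. It leads to the question whether $\{K_\la\}$ is $\cR$-bounded. On complete manifolds, bounds of this kind follow from the boundedness of the Riesz transform (Cometx and Ouhabaz~\cite{CO}), which Chen, Jiang, Li, and Li~\cite{CJLL} have recently proved for $p\le2$. So this part of our one-dimensional result has a known counterpart; we give a short direct proof for all profiles. For $p>2$, reverse H\"older conditions go back to Shen~\cite{Sh}, and finite critical exponents on weighted lines to Hassell and Sikora~\cite{HS}. The main new step is the exact criterion for $p>2$, which requires neither doubling nor a Poincar\'e inequality.

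Section~\ref{sec-T} lists the tools from harmonic analysis. Section~\ref{sec-N} describes the resolvent of $L$. In Section~\ref{sec-S} we characterize the $\cR$-boundedness of $\{K_\la\}$, and in Section~\ref{sec-E} we derive the explicit conditions. Section~\ref{sec-C} treats a model problem, and the final section proves the main theorems.

\section{Maximal Functions and Multipliers}\label{sec-T}
The letter $c$ denotes constants which may change from line to line, and $\sim$ means comparability. Let $\cM$ be the uncentered Hardy--Littlewood maximal operator on $\R$. Functions on $X$ are extended by zero. If $k\ge0$ is nondecreasing to the left of $x$ and nonincreasing to the right of $x$, integration over its level sets gives
\begin{equation}\label{T.uni}
\int k\,|f|\le\|k\|_1\,\cM f(x).
\end{equation}
For a finite sequence in a weighted $L_p$ space we write $\sq{f_j}$ for the norm of $(\sum_j|f_j|^2)^{1/2}$. A set of operators on this space is \emph{$\cR$-bounded} if $\sq{T_jf_j}\le c\sq{f_j}$ for all choices of $T_j$ from the set. A single bounded operator has this property. We use the following facts.
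\begin{itemize}
\item[(T1)] If $\omega\in A_p$, then $\sq{\cM f_j}\le c\sq{f_j}$ in $L_p(\omega)$ \cite{AJ}.
\item[(T2)] If $s>1$ and $H=(\cM f)^{1/s}$ is finite a.e., then $\cM H\le c_sH$ (Coifman and Rochberg; see \cite{GR}).
\item[(T3)] If $v\in A_2$, then $v^{1+\sigma}\in A_2$, where $\sigma>0$ and the new $A_2$ constant are controlled by that of $v$. A set of operators which is uniformly bounded on $L_2(v)$ for each $v\in A_2$, with a bound controlled by the $A_2$ constant, is $\cR$-bounded on $L_p(\omega)$ for $\omega\in A_p$ \cite{GR}.
\item[(T4)] Hardy's inequality \cite{Mu}: for nonnegative $\Theta$, $k$, and $H$,
\[
\int_X\Theta(x)\Bigl|\int_x^0kf\Bigr|^2dx\le4\sup_{b\in X}\Bigl(\int_{x_0}^b\Theta\int_b^0\frac{k^2}H\Bigr)\int_X|f|^2H .
\]
\item[(T5)] Let $Z$ be a weighted $L_p$ space of scalar or $\ell_2$-valued functions. If $\mathfrak m\colon\R^n\to\mathcal L(Z)$ is smooth and $\{|\xi|^{|k|}\pl^k\mathfrak m(\xi)\,;\ \xi\in\R^n,\ |k|\le n\}$ is $\cR$-bounded, then $\mathfrak m$ is a Fourier multiplier on $L_p(\R^n,Z)$, with norm controlled by the $\cR$-bound \cite[Theorem~4.6]{KW}.
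\end{itemize}

\section{The Normal Operator}\label{sec-N}
This section does not use the smoothness of the profile near $y=\ve$. We put $F:=L_p(X,\omega\,dx)$. Its subspace $\sD=\sD(F)$ consists of all $u$ such that $u$ and $\rho^2u'$ are locally absolutely continuous, $Lu\in F$, $(\rho^2u')(0)=0$, and the condition at $x_0$ holds. The space $\sD(L_1)$ is defined in the same way. The first two lemmas are classical Sturm--Liouville theory.

\begin{lemma}
For $\la>0$ the equation $Lu+\la^2u=0$ has positive solutions $\phi$ and $\psi$, satisfying the condition at $x_0$ and at $0$, respectively, such that $\Phi:=\rho^2\phi'$ and $\Psi:=-\rho^2\psi'$ are positive on $X$ and
\begin{equation}\label{N.W}
\Phi\psi+\Psi\phi=1,\qquad\la^2\int_{x_0}^x\phi\le\Phi(x),\qquad\la^2\int_x^0\psi\le\Psi(x).
\end{equation}
In particular, $\phi$ and $\Phi$ increase, while $\psi$ and $\Psi$ decrease.
\end{lemma}
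\begin{proof}
Define $\psi$ by $\psi(0)=1$, $\Psi(0)=0$. Under (D) the system $\phi'=\Phi/\rho^2$, $\Phi'=\la^2\phi$ has integrable coefficients, and we solve it with $\phi(x_0)=0$, $\Phi(x_0)=1$.

Otherwise let $x_k\downarrow x_0$ and take solutions with $\Phi_k(x_k)=0$ and $\phi_k(0)=1$. On $(x_k,0)$ they increase and have values in $(0,1]$. Since the solution space is two-dimensional, a subsequence converges to a solution with $\phi,\Phi\ge0$ and $\phi(0)=1$. If $x_0>-\infty$, dominated convergence gives $\Phi=\la^2\int_{x_0}^x\phi$, hence (N). If $\phi$ had a zero in $X$, it would vanish to the left of it, hence identically.

The inequalities follow by integration. The Wronskian is a positive constant, which we normalize to be $1$.
\end{proof}

We set
\[
G_\la f(x):=\phi(x)\int_x^0\psi f+\psi(x)\int_{x_0}^x\phi f .
\]
Then $K_\la=K^+_\la-K^-_\la$, where
\begin{equation}\label{N.K}
K_\la^+f(x)=\frac{\la\Phi(x)}{\rho(x)}\int_x^0\psi f,\qquad
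K_\la^-f(x)=\frac{\la\Psi(x)}{\rho(x)}\int_{x_0}^x\phi f .
\end{equation}
The kernel of $G_\la$ is positive and symmetric. By \eqref{N.W} and \eqref{T.uni},
\begin{equation}\label{N.M}
\la^2G_\la1\le1,\qquad\la^2|G_\la f|\le\cM f .
\end{equation}

\begin{lemma}\label{lem-res}
The operator $\la^2+L$ maps $\sD(F)$ bijectively onto $F$, and $\sD(L_1)$ onto $L_1(X)$. In both cases its inverse is $G_\la$.
\end{lemma}
\begin{proof}
By \eqref{N.M} and symmetry, $G_\la$ is bounded on both spaces. Differentiation gives $(\la^2+L)G_\la f=f$ and the condition at $0$. If $f$ has compact support, then $G_\la f$ is a multiple of $\phi$ near $x_0$. If $x_0$ is finite, then $F\hookrightarrow L_1(X)$, and the boundary functional at $x_0$ is continuous in the graph norm. So the condition at $x_0$ holds for all $f$.

An element of the kernel is a multiple of $\psi$. If $x_0=-\infty$, then $\psi\ge\psi(0)>0$ belongs to neither space. If $x_0$ is finite, $\psi$ satisfies neither (N) nor (D).
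\end{proof}

It follows that $L$ is self-adjoint and nonnegative in $L_2(X)$ and that $e^{-tL}$ is positive. As $F$ is reflexive, $\sD$ is dense in $F$.

Let $a=a(x)$ be measurable with $\delta\le a\le1/\delta$, and let $A:=aL$ with domain $\sD$. For $J'=(t_0,t_1)\subset J$ we put
\[
Z:=L_p(J',F),\qquad Z_1:=\{u\in L_p(J',\sD)\cap W_p^1(J',F)\,;\ u(t_0)=0\},
\]
and $B:=\pl_t+A$.

\begin{lemma}\label{lem-B}
For $\mu\ge1$ the map $B+\mu\colon Z_1\to Z$ is an isomorphism with positive inverse, and $\{\mu(B+\mu)^{-1}\,;\ \mu\ge1\}$ is $\cR$-bounded on $Z$. The $\cR$-bound and the norm of $(B+1)^{-1}\colon Z\to Z_1$ are controlled by $p$, $\delta$, and $\omega$.
\end{lemma}
\begin{proof}
The operator $A$ belongs to the pair $(\sqrt a\,R,\,w/a)$, so the preceding results apply to it with the measure $dx/a$. Hence $\zeta(\zeta+A)^{-1}$ is uniformly bounded on $L_2$ for $|\arg\zeta|\le3\pi/4$. For $|\arg\zeta|\le\vartheta<\pi/2$, positivity of $e^{-tA}$ and \eqref{N.M} give
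\[
|\zeta(\zeta+A)^{-1}f|\le|\zeta|\,(\re\zeta+A)^{-1}|f|\le\frac{\cM f}{\delta^2\cos\vartheta}.
\]
Let $v\in A_2$ and choose $\sigma$ by (T3). The last bound is then a uniform bound on $L_2(v^{1+\sigma})$. Apply Stein's interpolation theorem with change of measure~\cite{St} to $\zeta_s(\zeta_s+A)^{-1}$, where
\[
\zeta_s:=r\exp\bigl(i\kappa((1-s)3\pi/4+s\vartheta)\bigr),\qquad0\le\re s\le1,
\]
with $r>0$ and $|\kappa|\le1$ fixed. At $s=1/(1+\sigma)$ we get a uniform bound on $L_2(v)$ for $|\arg\zeta|\le(\vartheta+3\pi\sigma/4)/(1+\sigma)$. This angle exceeds $\pi/2$ if $\vartheta$ is close to $\pi/2$.

By (T3), $\{\zeta(\zeta+A)^{-1}\,;\ \re\zeta\ge0,\ \zeta\ne0\}$ is $\cR$-bounded on $F$. By the resolvent identity and density, the operators $(\zeta+A)^{-1}$ so obtained are the resolvents of $A$ in $F$. Thus $-A$ generates a bounded analytic semigroup on $F$, which is positive because the resolvent is. Now apply (T5), in the variable $\tau$ dual to $t$, to $i\tau(1+i\tau+A)^{-1}$ on $F$ and to the diagonal symbol $(\mu_j(\mu_j+i\tau+A)^{-1})_j$ on $F(\ell_2)$. Since $(B+\mu)^{-1}$ is convolution with $e^{-t(A+\mu)}$, the assertions follow.
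\end{proof}

\section{A Square Function Estimate}\label{sec-S}
The condition which governs the parabolic problem is
\begin{equation}\tag{SF}
\{K_\la\,;\ \la\ge1\}\text{ is $\cR$-bounded on }F .
\end{equation}
In this section $\omega=1$. The relations \eqref{N.W} are invariant under reflecting $x$ and interchanging $(\phi,\Phi)$ with $(\psi,\Psi)$. Therefore we estimate Hardy constants for $K^+_\la$ only.

\begin{lemma}\label{lem-S1}
If $k>0$ is measurable and $\la>0$, then
\[
\int_X\frac{|K_\la f|^2}{\cM k}\le16\int_X\frac{|f|^2}k .
\]
\end{lemma}
\begin{proof}
Let $x<b$. Applying \eqref{T.uni} to $t\mapsto\psi(\max\{t,b\})^2$ on $(x,0)$ gives
\[
\int_b^0\psi^2k\le\cM k(x)\Bigl((b-x)\psi(b)^2+\psi(b)\int_b^0\psi\Bigr).
\]
Moreover, $\Phi^2/\rho^2=\Phi\phi'$ and $\int_{x_0}^b(b-x)\phi'(x)\,dx\le\int_{x_0}^b\phi$. By \eqref{N.W},
\[
\int_{x_0}^b\frac{\la^2\Phi^2}{\rho^2\cM k}\int_b^0\psi^2k
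\le\Phi(b)\bigl(\psi^2\Phi+\phi\psi\Psi\bigr)(b)=(\Phi\psi)(b)\le1 .
\]
Now use (T4).
\end{proof}

The next lemma is the key step. We split the Hardy integral into a far part, which $\cN$ controls, and a near part, which can be absorbed by passing to a larger value of $\la$.

\begin{lemma}\label{lem-S2}
Let $1<s<r<\infty$, and let $g\ge0$ be bounded with $\cN g\in L_r$. Put $H_0:=\bigl(\cM((\cN g)^s)\bigr)^{1/s}$. For $\eta>0$, $H:=H_0+\eta$, and $\la\ge1$,
\[
\int_X|K_\la f|^2g\le c(s)\int_X|f|^2H .
\]
\end{lemma}
\begin{proof}
Let $C$ be the least constant for which this holds for all $f$ and all $\la\ge1$. Lemma~\ref{lem-S1} with $k=1$ shows that $C\le16\|g\|_\infty/\eta<\infty$. Fix $\la\ge1$, $b\in X$, and $0<\theta\le1/2$. Choose $I=(b,d)$ such that $\int_I\psi=\theta\int_b^0\psi$, and put
\[
h:=|I|,\qquad Q:=\int_{x_0}^b\la^2\rho^{-2}\Phi^2g .
\]
We have to estimate $Q\int_b^0\psi^2/H$, and may assume $Q>0$.

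(1) By \eqref{N.K}, $\cN g\ge h^{-1}Q(\int_I\psi)^2$ on $I$. Hence, for $t>d$,
\[
H(t)\ge\Bigl(\frac h{t-b}\Bigr)^{1/s}\frac Qh\Bigl(\int_I\psi\Bigr)^2 .
\]
Since $\psi$ decreases, $\psi(t)\le\theta^{-1}(t-b)^{-1}\int_I\psi$. Thus
\begin{equation}\label{S.far}
Q\int_d^0\frac{\psi^2}H\le\theta^{-2}h^{1-1/s}\int_h^\infty\tau^{1/s-2}\,d\tau=\frac{s}{(s-1)\theta^2}.
\end{equation}

(2) Set $f:=1_I\psi/H$ and $u:=G_\la f$, and denote the norm of $L_2(H)$ by $\|\cdot\|_H$. Then $\|f\|_H^2=\int_I\psi^2/H=\int\psi f$. Restricting the integral to $(x_0,b)$ we find
\begin{equation}\label{S.low}
Q\,\|f\|_H^4\le\int_X|K_\la f|^2g .
\end{equation}
For $t\in I$ the kernel of $G_\la$ at $(x,t)$ is at most $\phi(d)\psi(t)$. Consequently,
\[
\la^2G_\la1_I\le\frac\theta{1-\theta}\,\phi(d)\,\la^2\int_d^0\psi\le2\theta\,(\phi\Psi)(d)\le2\theta .
\]
The Cauchy--Schwarz inequality gives $|\la^2u|^2\le2\theta\la^2G_\la(f^2)$. By symmetry, \eqref{N.M}, and (T2),
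\[
\|\la^2u\|_H^2\le2\theta\int f^2\cM H\le2\theta c_s\|f\|_H^2 .
\]
Let $\nu:=\theta^{-1/4}\la$ and $f_1:=f+(\nu^2-\la^2)u$. Then $u=G_\nu f_1$, so that $K_\la f=\theta^{1/4}K_\nu f_1$. Moreover, $\|f_1\|_H\le(1+\sqrt{2c_s})\|f\|_H$. The definition of $C$, used at $\nu$, and \eqref{S.low} yield
\begin{equation}\label{S.near}
Q\int_I\frac{\psi^2}H\le\theta^{1/2}(1+\sqrt{2c_s})^2\,C .
\end{equation}

(3) By \eqref{S.far}, \eqref{S.near}, their reflected versions, and (T4),
\[
C\le\frac{16s}{(s-1)\theta^2}+16\,\theta^{1/2}(1+\sqrt{2c_s})^2\,C .
\]
We choose $\theta=\theta(s)$ so small that the last term is at most $C/2$.
\end{proof}

\begin{theorem}\label{thm-S}
For $\omega=1$, condition {\rm(SF)} is equivalent to Theorem~\ref{thm-1}{\rm(iii)}.
\end{theorem}
\begin{proof}
(1) Let $p\le2$. Given $f_j$, choose a strictly positive $\wt f\in L_p$ with $\wt f^2\ge\sum|f_j|^2$. Put $k:=\wt f^{2-p}$ and $s:=p/(2-p)\in(1,\infty]$. By H\"older's inequality and Lemma~\ref{lem-S1},
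\[
\sq{K_{\la_j}f_j}^2\le\|\cM k\|_s\int\sum_j\frac{|K_{\la_j}f_j|^2}{\cM k}\le c\,\|k\|_s\int\wt f^p=c\,\|\wt f\|_p^2 .
\]
Taking the infimum over $\wt f$ proves (SF).

(2) Let $p>2$, so that $r:=p/(p-2)$ is conjugate to $p/2$. Suppose $\cN$ is bounded on $L_r$, and fix $s\in(1,r)$. For $0\le g\in L_r\cap L_\infty$ we have $\|H_0\|_r\le c\|g\|_r$. If $f_j\in C_c(X)$, Lemma~\ref{lem-S2} with $\eta\to0$ gives
\[
\int\sum_j|K_{\la_j}f_j|^2g\le c\int\sum_j|f_j|^2H_0\le c\,\sq{f_j}^2\|g\|_r .
\]
Now (SF) follows by duality and density.

(3) Conversely, assume (SF) and let $0\le g\in L_r$. Take finitely many pairs $(\la_j,I_j)$ and set $n_j:=|I_j|^{-1}\int_{X\setminus I_j}|K_{\la_j}1_{I_j}|^2g$. Write $\max_jn_j1_{I_j}=\sum_jn_j1_{Y_j}$ with disjoint sets $Y_j\subset I_j$. For $0\le k\in L_{p/2}$ put $k_j:=|I_j|^{-1}\int_{Y_j}k$. Then
\[
\int k\max_jn_j1_{I_j}\le\|g\|_r\,\sq{K_{\la_j}(k_j^{1/2}1_{I_j})}^2\le c\,\|g\|_r\Bigl\|\sum_jk_j1_{I_j}\Bigr\|_{p/2}.
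\]
The last norm is at most $c\|k\|_{p/2}$, since $\int v\sum_jk_j1_{I_j}\le\int k\,\cM v$ for $0\le v\in L_r$. As the intervals are open, $\cN g$ is the supremum of countably many functions $n_j1_{I_j}$. Monotone convergence gives $\|\cN g\|_r\le c\|g\|_r$.
\end{proof}

\section{Explicit Conditions}\label{sec-E}
Inequality \eqref{I.LK} is equivalent to
\begin{equation}\label{E.K}
\sup_{\la\ge1}\|K_\la\|_{\mathcal L(L_q(X))}<\infty .
\end{equation}
Indeed, \eqref{I.LK} applied to $G_\la f$ gives \eqref{E.K}. Conversely, \eqref{E.K} gives $\|Du\|_q\le c(\la\|u\|_q+\la^{-1}\|Lu\|_q)$, and we take $\la^2=1+\|Lu\|_q/\|u\|_q$. In particular, \eqref{I.LK} always holds for $q=2$.

\begin{lemma}\label{lem-E1}
If $2<p<q<\infty$ and \eqref{E.K} holds, then $\cN$ is bounded on $L_{p/(p-2)}$.
\end{lemma}
\begin{proof}
Put $s:=q/(q-2)$. Let $x\in I=(b,b+h)$. Decompose $(x_0,b)$ into $Y_0:=(b-h,b)\cap X$ and $Y_k:=(b-2^kh,\,b-2^{k-1}h]\cap X$, $k\ge1$. Set $I_0:=I$ and $I_k:=(b-2^{k-1}h,b)$. If $Y_k\ne\emptyset$, then $I_k\subset X$, and the monotonicity of $\psi$ shows that $0\le K_\la1_I\le2^{1-k}K_\la1_{I_k}$ on $Y_k$. By H\"older's inequality and $2/q+1/s=1$,
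\[
\int_{Y_k}|K_\la1_I|^2|g|\le c\,4^{-k}(2^kh)^{2/q}\bigl(2^kh\,\cM(|g|^s)(x)\bigr)^{1/s}=c\,2^{-k}h\,\cM(|g|^s)(x)^{1/s}.
\]
We sum over $k$ and argue in the same way to the right of $I$. This gives $\cN g\le c\,\cM(|g|^s)^{1/s}$. Finally, $s<p/(p-2)$.
\end{proof}

The intervals in the next proof are chosen as in the familiar averaging method of Otelbaev.

\begin{lemma}\label{lem-E2}
For $q<\infty$, {\rm(RH$_q$)} implies \eqref{E.K}. Condition {\rm(RH$_\infty$)} implies $|K_\la f|\le c\,\cM\cM f$, hence {\rm(SF)} for all $p$ and $\omega\in A_p$.
\end{lemma}
\begin{proof}
Let $t\in X$ and $k>0$. If $t+k\le0$, then
\[
\Psi(t)\le\Psi(t+k)+\la^2k\psi(t),\qquad\Psi(t+k)\int_t^{t+k}V\le\psi(t).
\]
If $t+k>0$, then $\Psi(t)\le\la^2k\psi(t)$. In both cases $\Psi(t)/\psi(t)\le\la^2k+1/\int_t^{t+k}V$. The reflected bound holds for $\Phi/\phi$; under (D), if $t-k<x_0$, use $x_0$ in place of $t-k$. By \eqref{N.W}, $\Phi\Psi\le\min\{\Phi/\phi,\Psi/\psi\}$. Hence
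\begin{equation}\label{E.PP}
(\Phi\Psi)(t)\le\la^2k+2\Big/\int_{t-k}^{t+k}V .
\end{equation}

For $x\in X$ let $h\in(0,|x|]$ be the largest number with $\la^2h\int_{x-h}^{x+h}V\le1$. Set $I:=(x-h/2,x+h/2)$ and $I':=I\cap X$, so that $|I'|\ge h/2$. By the maximality of $h$, \eqref{E.PP} with $k=2h$ gives $\Phi\Psi\le5\la^2h$ on $I'$.

Let $v:=\rho^2(G_\la f)'$. By \eqref{T.uni} and \eqref{N.W}, $|v|\le2\la^{-2}\Phi\Psi\cM f\le10h\cM f$ on $I'$. Also $|v'|=|LG_\la f|\le2\cM f$. Therefore $\sup_{I'}|v|\le12h\inf_{I'}\cM\cM f$. Since $K_\la f=\la V^{1/2}v$ and $h^{-1}\int_{2I}V\le(\la h)^{-2}$, condition (RH$_q$) yields
\[
\|K_\la f\|_{L_q(I')}\le c\,h^{1/q}\inf_{I'}\cM\cM f .
\]
For $q=\infty$ this proves the pointwise bound, and (SF) follows from (T1). For $q<\infty$ the right side is at most $c\|\cM\cM f\|_{L_q(I')}$. Every compact subset of $X$ is covered by finitely many of the intervals $I$, with no point lying in more than two of them. Summation proves \eqref{E.K}.
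\end{proof}

\begin{proof}[Verification of Example~\ref{exa}]
By Theorem~\ref{thm-S} and Theorem~\ref{thm-1}, we have to decide when (SF) holds. We use the variable $y=x+\ve$ and put $y_n:=e^{-n\pi}$.

Let $2<q<1/\theta$. It suffices to check (RH$_q$) if $2I\subset(0,\ve)$. Then $I\subset(\bar y/2,3\bar y/2)$, where $\bar y$ is the center of $I$. If $y_n$ is closest to $\bar y$ on the logarithmic scale, then
\[
V(y)\sim\bar y^{-2}\bigl(\bar y+|y-y_n|/\bar y\bigr)^{-2\theta},\qquad y\in I .
\]
Since $\theta q<1$, the average of $(\eta+|\tau|)^{-\theta q}$ over any interval is bounded by a constant times its infimum there, uniformly in $\eta>0$. This gives (RH$_q$). Hence (SF) holds for $p<1/\theta$, as well as for $p\le2$.

Now let $p>2$ and $\theta p\ge1$. Choose $0\le\chi\in C_c^\infty(1/2,3/2)$ with $\chi=1$ near $1$. For large $n$ put
\[
v_n(y):=\chi(y/y_n)-c_n\chi\bigl(y/(3y_n)\bigr),\qquad u_n(y):=\int_0^yVv_n,
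\]
where $c_n$ is determined by $\int Vv_n=0$. Then $u_n$ has compact support in $(0,\ve)$, $Lu_n=-v_n'$, and $Du_n=v_n/R$. With $\ell_n:=\int_0^1(y_n+\tau)^{-2\theta}d\tau$ we have $c_n\sim\ell_n$ and
\[
\|u_n\|_p+\|Lu_n\|_p\le c\,\ell_n\,y_n^{1/p-1},\qquad
\|Du_n\|_p^p\ge c^{-1}y_n^{1-p}\int_0^1\frac{d\tau}{(y_n+\tau)^{\theta p}} .
\]
If $\theta<1/2$, then $\ell_n$ is bounded and the last integral tends to infinity. If $\theta=1/2$, then $\ell_n\le cn$ and the integral grows exponentially in $n$. Thus even $K_1$ is unbounded on $L_p$.
\end{proof}

\section{Parabolic Problems on a Cylinder}\label{sec-C}
We return to general $\omega\in A_p$ and the notation of Lemma~\ref{lem-B}. With $n:=m-1$, consider on $J'\times X\times\R^n$ the operator
\[
P:=\pl_t+1+aL-2a^{1\alpha}D\pl_\alpha-a^{\alpha\beta}\pl_\alpha\pl_\beta .
\]
Here $a^{11}:=a$ depends only on $x$, the other $a^{ij}$ are measurable functions of $(t,x)$, and $[a^{ij}]$ is real and symmetric with eigenvalues in $[\delta,1/\delta]$. Put $\bF:=L_p(\R^n,Z)$. We treat two cases simultaneously.
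\begin{itemize}
\item[(I)] Condition (SF) holds, and $\bE$ consists of all $u\in L_p(\R^n,Z_1)\cap W_p^2(\R^n,Z)$ with $Du\in W_p^1(\R^n,Z)$.
\item[(II)] All $a^{1\alpha}$ vanish, and $\bE:=L_p(\R^n,Z_1)\cap W_p^2(\R^n,Z)$.
\end{itemize}
In case (II) every term containing $a^{1\alpha}D$ is to be omitted. In both cases the symbol
\[
P(\xi):=B+1-2ia^{1\alpha}\xi_\alpha D+a^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad\xi\in\R^n,
\]
belongs to $\mathcal L(Z_1,Z)$. We begin with a version of Kato's inequality.

\begin{lemma}\label{lem-Kato}
If $u\in Z_1$ and $\mu:=1+\delta|\xi|^2$, then $|u|\le(B+\mu)^{-1}|P(\xi)u|$.
\end{lemma}
\begin{proof}
By density we may assume that $u$ is a finite sum of functions $\zeta(t)G_1g(x)$, with $\zeta$ smooth, $\zeta(t_0)=0$, and $g\in C_c(X)$. Then $u(t)\in\sD(L_1)$. Also $Du(t)\in L_2$, since $u(t)$ is a multiple of $\phi$ near $x_0$ and $\int_{x_0}^b\rho^2\phi'^2\le(\Phi\phi)(b)$.

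For $\eta>0$ put $N:=(|u|^2+\eta^2)^{1/2}$ and $u_\eta:=N-\eta$. Then
\[
Lu_\eta=\frac{\re(\bar uLu)}N-\kappa,\qquad\kappa:=\frac{N^2|Du|^2-(\re\bar uDu)^2}{N^3}\in\bigl[0,|Du|^2/\eta\bigr].
\]
Moreover, $u_\eta\le|u|$ and $|u_\eta'|\le|u'|$. Hence $u_\eta(t)\in\sD(L_1)$.

Set $\tau:=\operatorname{Im}(\bar uDu)/|u|$, with $\tau:=0$ where $u=0$. Then $\kappa\ge\tau^2/N$. Writing $f:=P(\xi)u$, we obtain
\begin{align*}
|f|\ge\frac{\re(\bar uf)}N
&\ge\pl_tu_\eta+Au_\eta+\frac{|u|^2+a\tau^2+2a^{1\alpha}\xi_\alpha\tau|u|+a^{\alpha\beta}\xi_\alpha\xi_\beta|u|^2}N\\
&\ge\pl_tu_\eta+Au_\eta+\mu u_\eta,
\end{align*}
by ellipticity and $|u|^2/N\ge u_\eta$.

The operator $\Sigma_\nu:=\nu(\nu+A)^{-1}$ has a positive kernel and commutes with $A$ on $\sD(L_1)$, by Lemma~\ref{lem-res}. Thus $\Sigma_\nu u_\eta\in Z_1$ and $(B+\mu)\Sigma_\nu u_\eta\le\Sigma_\nu|f|$. Apply the positive operator $(B+\mu)^{-1}$, and let first $\nu\to\infty$ and then $\eta\to0$.
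\end{proof}

\begin{theorem}\label{thm-C}
In cases {\rm(I)} and {\rm(II)}, $P\colon\bE\to\bF$ is an isomorphism. The norm of its inverse is bounded independently of $J'$ and of the coefficients, for fixed $\delta$.
\end{theorem}
\begin{proof}
Write $\br\xi:=(1+|\xi|^2)^{1/2}$. Take finitely many $\xi_j\in\R^n$ and $u_j\in Z_1$, and set $f_j:=P(\xi_j)u_j$. Square functions are taken in $Z$. Lemmas~\ref{lem-Kato} and~\ref{lem-B} give
\[
\sq{\br{\xi_j}^2u_j}\le c\sq{f_j}
\]
and
\[
\sq{\pl_tu_j}+\sq{Lu_j}\le c\sq{(B+1)u_j}\le c\sq{f_j}+c\sq{\br{\xi_j}Du_j},
\]
where the last term occurs only in case (I). In that case, let $0<\eta\le1$ and $\la_j:=\br{\xi_j}/\eta$. Then $\br{\xi_j}Du_j=\eta K_{\la_j}(\la_j^2u_j+Lu_j)$, and (SF) implies
\[
\sq{\br{\xi_j}Du_j}\le c\eta\sq{Lu_j}+c\eta^{-1}\sq{\br{\xi_j}^2u_j}.
\]
Choosing $\eta$ small, we arrive at
\begin{equation}\label{C.ap}
\sq{\br{\xi_j}^2u_j}+\sq{\pl_tu_j}+\sq{Lu_j}+\sq{\br{\xi_j}Du_j}\le c\sq{f_j},
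\end{equation}
again without the term containing $D$ in case (II).

This estimate is uniform along the segment which joins $[a^{ij}]$ to the diagonal matrix with entries $a,\delta,\dots,\delta$. By Lemma~\ref{lem-B} and the method of continuity, $P(\xi)\colon Z_1\to Z$ is invertible. Then \eqref{C.ap} says that the families
\[
\br\xi^2P(\xi)^{-1},\quad\pl_tP(\xi)^{-1},\quad LP(\xi)^{-1},\quad\text{and, in case (I),}\quad\br\xi DP(\xi)^{-1}
\]
are $\cR$-bounded. Hence so is $\br\xi^{|k|}(\pl_\xi^kP(\xi))P(\xi)^{-1}$ for $|k|=1,2$, and higher derivatives of $P(\xi)$ vanish. Each $\br\xi^{|k|}\pl_\xi^kP(\xi)^{-1}$ is a finite sum of terms consisting of $\pm P(\xi)^{-1}$ followed by a product of such factors.

Thus (T5) applies to $\xi^kP(\xi)^{-1}$ for $|k|\le2$, to $\pl_tP(\xi)^{-1}$ and $LP(\xi)^{-1}$, and in case (I) to $\xi^kDP(\xi)^{-1}$ for $|k|\le1$. This provides a bounded right inverse $\bF\to\bE$. Finally, $P(\cdot)^{-1}$ is a smooth $\mathcal L(Z,Z_1)$-valued function whose derivatives are polynomially bounded. So $Pu=0$ implies that the Fourier transform of $u$ vanishes.
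\end{proof}

\section{Localization}\label{sec-L}
\begin{theorem}\label{thm-L}
Let $(R,w)$ be any profile and $\omega\in A_p$.
\begin{itemize}
\item[\rm(a)] If {\rm(SF)} holds, every admissible $\cA$ has maximal regularity with domain $E_1$.
\item[\rm(b)] Every split $\cA$ has maximal regularity with domain $\wt E_1$.
\item[\rm(c)] If some split $\cA$ has maximal regularity with domain $E_1$, then {\rm(SF)} holds.
\end{itemize}
\end{theorem}
\begin{proof}
We prove (a) and (b) together, using cases (I) and (II), respectively. On the overlap $[\ve/2,\ve]\times\Ga$ the profile is smooth. There the norm $\|Lu\|_p+\|u\|_{L_p(W_p^2(\Ga))}$ is equivalent to the $W_p^2$ norm, by the classical mixed derivative estimate.

(1) Let $J'=(t_0,t_0+\tau)\subset J$. We first work with zero initial values. Given $z_0\in\Ga$, freeze $a^{11}$ at $(t_0,z_0)$ and the other $a^{ij}$ at $z_0$. If $\tau$ is small, Theorem~\ref{thm-C} applies with $\delta$ independent of $t_0$ and $z_0$. Now replace the frozen coefficients by the true ones over a coordinate ball about $z_0$. By (A3) this is an arbitrarily small perturbation in $\mathcal L(\bE,\bF)$ if $\tau$ and the ball are small.

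Hence there is a covering of $\Ga$ by coordinate balls $O_1,\dots,O_l$ with the following property. For all sufficiently short $J'$ there are isomorphisms $P_i\colon\bE\to\bF$, with uniformly bounded inverses, whose terms in $\pl_t$, $L$, $D\pl_\alpha$, and $\pl_\alpha\pl_\beta$ agree over $O_i$ with those of $\pl_t+\cA$.

Let $P_0$ be $\pl_t$ plus the principal part of $\cA$ on $U$, with $\cB$ on $\Ga_0\cup\Ga_1$ and the Dirichlet condition on $\{\ve/2\}\times\Ga$. It is an isomorphism between the classical maximal regularity spaces, by \cite[Theorem~8.2]{DHP} for frozen $t$ and \cite[Theorem~2.5]{PS} for continuous dependence on $t$. Extending the data by zero shows that the norm of $P_0^{-1}$ is bounded independently of $J'$.

(2) Choose smooth cut-off functions $\pi_i$ and $\chi_i$, $0\le i\le l$, with $\sum\pi_i=1$ and $\chi_i\pi_i=\pi_i$. Those with $i=0$ vanish for $y\le5\ve/8$ and equal $1$ for $y\ge7\ve/8$ and outside $S$. The others are products of a function in $C_c^\infty(O_i)$ and a function of $y$ which equals $1$ for $y\le5\ve/8$ and $0$ for $y\ge7\ve/8$. The remainders
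\[
(\pl_t+\cA)(\chi_iv)-\chi_iP_iv,\qquad P_i(\pi_iv)-\pi_i(\pl_t+\cA)v
\]
involve only $v$, its tangential gradient, its full gradient on $U$, and, in case (I), $Dv$.

Let $\|\cdot\|_1$ be the relevant maximal regularity norm and $\|\cdot\|_0$ the $L_p$ norm. Each remainder is bounded by $\eta\|v\|_1+c(\eta)\|v\|_0$ for every $\eta>0$. For $Dv$ this follows from the uniform boundedness of $K_\la$, and for the other terms from the usual interpolation inequalities. Since $\|v\|_0\le\tau\|\pl_tv\|_0$, the remainders have arbitrarily small norm if $\tau$ is small.

Consequently, $(\pl_t+\cA)\sum_i\chi_iP_i^{-1}\pi_i$ is close to the identity, and
\[
\|u\|_1\le c\sum_i\|P_i\pi_iu\|_0\le c\,\|(\pl_t+\cA)u\|_0+\tfrac12\|u\|_1 .
\]
So $\pl_t+\cA$ is an isomorphism on every sufficiently short $J'$.

A solution on $(0,t_0)$ can be continued by extending it by reflection and correcting the extension on $J'$ with zero initial value. Finitely many steps give existence and uniqueness on $J$. Nonzero initial values are removed by subtracting a lifting, since the real interpolation space is the trace space \cite[Section~III.4.10]{Am95}. This proves (a) and (b).

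(3) Assume the hypothesis of (c) and let $v\in\wt E_1$. The problem with $f=(\pl_t+\cA)(tv)$ and $u_0=0$ has a solution in $L_p(J,E_1)\cap W_p^1(J,E_0)$. By the uniqueness in (b), this solution is $tv$. Thus $\wt E_1=E_1$, and the norms are equivalent by the open mapping theorem.

Choose $\chi\in C^\infty(\Ga)$, supported in a chart and equal to $1$ on an open set $O\neq\emptyset$. Given $\la_j\ge1$, $f_j\in F$, and signs $\epsilon_j$, put
\[
v:=\chi(z)\sum_j\epsilon_je^{i\la_jz_2}G_{\la_j}f_j\quad\text{on }S .
\]
Extend $v$ across $y=\ve$ by a bounded $W_p^2$ extension operator, with support away from $\Ga_0\cup\Ga_1$. The equivalence of norms gives
\[
\Bigl\|\sum_j\epsilon_je^{i\la_jz_2}K_{\la_j}f_j\Bigr\|_{L_p(O,F)}
\le c\bigl(\|Lv\|_{L_p(S)}+\|v\|_{L_p(S)}+\|\nabla_\Ga v\|_{L_p(S)}+\|\nabla_\Ga^2v\|_{L_p(S)}\bigr).
\]
By \eqref{N.M}, both $|LG_{\la_j}f_j|$ and $\la_j^2|G_{\la_j}f_j|$ are at most $2\cM f_j$. We take $p$-th powers, average over the signs, and apply Khintchine's inequality pointwise. Together with (T1) this yields $\sq{K_{\la_j}f_j}\le c\sq{\cM f_j}\le c\sq{f_j}$.
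\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Split operators exist, so (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Theorems~\ref{thm-L} and~\ref{thm-S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
If $2<p<p^*$, then \eqref{E.K} holds for some $q>p$, and Lemma~\ref{lem-E1} gives Theorem~\ref{thm-1}(iii). Conversely, (SF) implies \eqref{E.K} with $q=p$, so that $p\le p^*$. The last assertion follows from Lemma~\ref{lem-E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Lemma~\ref{lem-E2} and Theorem~\ref{thm-L} prove everything except the statement on monotone profiles. Suppose $\rho$ is comparable to a monotone function and (D) is not imposed, so that $V=\infty$ outside $X$. Then, on one of the two components of $2I\setminus I$, the function $V$ is bounded below by a fixed multiple of its essential supremum over $I\cap X$. This implies (RH$_\infty$).
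\end{proof}

\end{document}
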